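\documentclass[12pt,reqno]{amsproc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\framedpart}[2]{\par\vspace{3mm}\noindent\fbox{\parbox{\dimexpr\textwidth-4mm\relax}{\vspace{1mm}\textbf{\underline{#1}} #2\vspace{1mm}}}\par\vspace{3mm}}

\begin{document}

\title{Spectral Convergence of Locally Linear Embedding}
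\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally linear embedding (LLE) writes each data point as an affine combination of its neighbours, collects the coefficients in a non-symmetric matrix $W$, and returns the lowest eigenvectors of $(I-W)^\top(I-W)$. Pointwise limits of $W$ are known, but they do not determine the behaviour of these eigenvectors. For a sample drawn near a closed manifold, we prove that the output of LLE converges, with a rate, to the eigenfunctions of a fourth order operator. We also prove convergence of the eigenvalues of $W$, which was left open by Wu and Wu. With a suitable regulariser, any number $k$ of neighbours with $\log n\ll k\ll n$ suffices. The density may be non-uniform and the points may carry small arbitrary noise. We locate the size of regulariser below which convergence fails, and show that it also fails in the presence of a boundary. The proof compares each neighbourhood with a flat tangential disk in a Wasserstein-type distance, and derives from this a discrete $H^2$ estimate.
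\end{abstract}
\maketitle

\section{Introduction}

This paper determines what \textit{locally linear embedding} (LLE) computes from a large sample. The algorithm was introduced by Roweis and Saul \cite{RS} and is one of the founding methods of manifold learning. Belkin and Niyogi \cite{BN} argued heuristically that it approximates the square of the Laplacian. Wu and Wu \cite{WW} found the limit of its weight matrix on a fixed smooth function, and left spectral convergence open. The output of LLE is a list of eigenvectors, so its consistency depends on that remaining step.

We are not aware of an earlier proof of spectral convergence for LLE. The one given here (1) treats both the weight matrix and the matrix that LLE actually diagonalises, (2) covers ball neighbourhoods and nearest neighbours, with non-uniform density and noise, and (3) applies as soon as neighbourhoods contain much more than $\log n$ points. We first recall the algorithm.

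\framedpart{The LLE algorithm.}{
Given $Y_1,\dots,Y_n\in\RR^D$, choose neighbourhoods $\Nb_i\subseteq\{1,\dots,n\}\setminus\{i\}$ by one of two rules. The \textit{ball rule} takes all $j\ne i$ with $\|Y_j-Y_i\|<r$. The \textit{nearest neighbour rule} takes the $k$ points nearest to $Y_i$, with ties broken arbitrarily. Given $c_i>0$, the weights $(w_{ij})_{j\in\Nb_i}$ minimise
\begin{equation}\label{eq:lle}
\Big\|Y_i-\sum_{j\in\Nb_i}w_{ij}Y_j\Big\|^2+c_i\sum_{j\in\Nb_i}w_{ij}^2\qquad\text{subject to}\quad\sum_{j\in\Nb_i}w_{ij}=1 .
\end{equation}
Put $w_{ij}=0$ for $j\notin\Nb_i$ and $W=(w_{ij})$. The usual regulariser is the \textit{trace rule}
\[c_i=\gamma\sum_{j\in\Nb_i}\|Y_j-Y_i\|^2,\qquad 0<\gamma\le1 .\]
Let $\hat f_1,\hat f_2,\dots$ be eigenvectors of $(I-W)^\top(I-W)$, in increasing order of eigenvalue. The embedding into $\RR^m$ sends $Y_i$ to $(\hat f_2(i),\dots,\hat f_{m+1}(i))$.}

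A small neighbourhood on a manifold looks like a flat disk, so $W$ should act like an average over disks, and $I-W$ like a second order operator. The following model makes this precise. We write $\omega_d$ for the volume of the unit ball of $\RR^d$.

\framedpart{Setup.}{
Let $M\subset\RR^D$ be a smooth, compact, connected $d$-dimensional submanifold without boundary, $d\ge1$. Let $\mu=\varphi\,\vol$ be a probability measure with $\varphi$ smooth and positive. Let $X_1,\dots,X_n$ be i.i.d.\ from $\mu$. We observe points with $\|Y_i-X_i\|\le s$. The noise may depend on the whole sample in any way.

For the ball rule put $h=1$. For the nearest neighbour rule put $h=\varphi^{-1/d}$ and define $r$ by $k=n\omega_dr^d$. Fix $\theta\in[0,1]$ and define
\[L_n:=\frac{2(d+2)}{r^2}(I-W),\qquad Lu:=-h^2\big(\Delta u+2\theta\ip{\nabla\log\varphi}{\nabla u}\big),\]
where $\Delta=\operatorname{div}\nabla$. Let $L^*$ be the adjoint of $L$ in $L^2(\mu)$. Give $\RR^n$ the inner product $\ip fg_n=\frac1n\sum_if_ig_i$, and let $Ru=(u(X_1),\dots,u(X_n))$. For $\delta\in(0,1)$ define
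\[\xi:=\sqrt{\frac{\log(n/\delta)}{nr^d}},\qquad \eta_0:=r+\xi+\frac s{r^2},\qquad
\eta:=\eta_0+\frac{r^2}\gamma+\frac{\gamma\xi}r+\Big|\theta-\frac{d\gamma}{1+d\gamma}\Big| .\]
We also allow the regulariser $c_i=nr^{d+3}$ of \cite{WW}. In that case we set $\gamma=r$ and $\theta=0$.}

Constants $c,C>0$ depend only on $M,\varphi,\theta$, and a subscript indicates further dependence. The error $\eta$ is small when:
\begin{enumerate}
\item neighbourhoods are small, well populated, and large compared with the noise;
\item $\gamma$ is large enough that the weights do not fit the curvature of $M$;
\item $\gamma$ is small enough that the weights correct the random offset of each neighbourhood;
\item $\theta$ is the drift coefficient that corresponds to $\gamma$.
\end{enumerate}

Let $0=\sigma_1^2<\sigma_2^2\le\cdots$ be the eigenvalues of $L^*L$, and let $\hat\sigma_1\le\dots\le\hat\sigma_n$ be the singular values of $L_n$. Take the $\hat f_j$ orthonormal for $\ip\cdot\cdot_n$. Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $L$. Let $\hat\lambda_1,\dots,\hat\lambda_n$ be the complex eigenvalues of $L_n$, with algebraic multiplicity and in order of increasing modulus.

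\framedpart{Main Results.}{
\begin{mainthm}[Convergence of the embedding]\label{thmA}
If $\eta\le c$, then with probability at least $1-\delta$,
\[\max_{j\le n}\Big|\frac1{1+\hat\sigma_j^2}-\frac1{1+\sigma_j^2}\Big|\le C\eta .\]
Let $\sigma_a^2=\dots=\sigma_b^2$ list all copies of one eigenvalue of $L^*L$, and suppose $\eta\le c_b$. On the same event, its eigenspace has an orthonormal basis $\psi_a,\dots,\psi_b$ such that
\[|\hat\sigma_j-\sigma_j|+\|\hat f_j-R\psi_j\|_n\le C_b\,\eta\qquad(a\le j\le b).\]
\end{mainthm}
\begin{mainthm}[Convergence of the weight matrix]\label{thmB}
Let $\lambda_a=\dots=\lambda_b$ list all copies of one eigenvalue of $L$. If $\eta\le c_b$, then with probability at least $1-\delta$,
\[|\hat\lambda_j-\lambda_j|\le C_b\,\eta\qquad(a\le j\le b).\]
Moreover, every unit vector in the corresponding generalised eigenspaces of $L_n$ is within $C_b\eta$ of $R\psi$ for some complex-valued $\psi$ with $L\psi=\lambda_a\psi$.
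\end{mainthm}}

\framedpart{}{
\begin{mainthm}[Two ways to fail]\label{thmC}
Each statement holds with probability at least $1-\delta$.

(i) Under the trace rule, if $\eta_0\le c$, then $\hat\sigma_{d+2}\le C\big(r+s/r^2+\sqrt\gamma/r\big)$.

(ii) Let $d\ge2$, and let $\Omega\subset M$ be a connected open set with smooth nonempty boundary. Sample instead from $\varphi\,\vol|_\Omega$, where now $\int_\Omega\varphi=1$. For every $j$, if $\eta\le c_{j,\Omega}$, then $\hat\sigma_j\le C_{j,\Omega}\big(\eta+\sqrt r+\gamma/\sqrt r\big)$.
\end{mainthm}}

\textbf{Remarks.} For simplicity take $s=0$ and $\delta=n^{-2}$.

\textit{Choice of regulariser.} If $\gamma\asymp r$ and $\theta=0$, which includes the regulariser of \cite{WW}, then $\eta\asymp r+\xi$. Convergence therefore holds whenever $\log n\ll nr^d\ll n$, and the best choice of $r$ gives the rate $(\log n/n)^{1/(d+2)}$. The logarithm cannot be removed in general: nearest neighbour graphs in the plane are disconnected for $k\le c\log n$ \cite{BBSW}, and each component produces a null vector. If $\gamma$ is fixed, then convergence holds with $\theta=d\gamma/(1+d\gamma)$ when $r\to0$ and $nr^{d+2}\gg\log n$. If $\gamma\ll r^2$ and $\eta_0\to0$, then Theorem \ref{thmC}(i) gives $\hat\sigma_2\to0$, although $\sigma_2>0$. So the threshold $\gamma\approx r^2$ is sharp. For the rule $\gamma\asymp1/k$ of Saul and Roweis \cite{SR}, we obtain convergence when
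\[(n^2\log^dn)^{1/(3d+2)}\ll k\ll n^{2/(d+2)},\]
and failure when $n^{2/(d+2)}\ll k\ll n$.

\textit{The limit.} Take the ball rule and $\theta=0$. The spectrum of $L_n$ then converges to that of $-\Delta$ for every density, as predicted in \cite{WW}. The \textit{output} of LLE, however, converges to eigenfunctions of $\varphi^{-1}\Delta\varphi\Delta$. This is the operator $\Delta^2$ of the heuristic in \cite{BN} only when $\varphi$ is constant. For nearest neighbours on a surface with $\theta=0$, the operator $L=-\varphi^{-1}\Delta$ is self-adjoint in $L^2(\mu)$. In that case LLE computes the Laplace eigenfunctions of the induced metric multiplied by $\varphi$.

\textit{What is not proved.} We do not treat the critical size $\gamma\asymp r^2$, nor fixed $\gamma$ with $nr^{d+2}\lesssim\log n$. We do not claim that the rate is optimal. Theorem \ref{thmC}(ii) shows that for $\gamma\asymp r$ and $\eta\to0$, a boundary sends every $\hat\sigma_j$ to zero. It does not describe the eigenvalues of $W$ in that case.

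\subsection{Structure of the paper}

Theorems \ref{thmA} and \ref{thmB} follow from Theorem \ref{main}, which compares the resolvents of $L_n$ and $L$ in operator norm. Section \ref{sec:conc} contains all of the probability. Section \ref{sec:flat} shows that each neighbourhood is close to a tangential disk. Section \ref{sec:weights} converts this into estimates for the weights, through the local covariance matrix. Section \ref{sec:stab} proves that a vector $f$ with $f$ and $L_nf$ bounded is close to the samples of a function bounded in $H^2$. This excludes spurious eigenvectors. Section \ref{sec:main} assembles the proofs. Notation and three analytic lemmas are in the Appendix.

\subsection{Related works}\

\textbf{Flattening a local measure.} Our starting point is the method of Lim, Oberhauser and Nanda \cite{LON} for tangent space and dimension estimation. They transport the measure on a small ball to the uniform measure on a tangential disk, by removing in turn the noise, the curvature, the outer rim and the variation of the density. Since covariance is Lipschitz in the Wasserstein distance, this controls local covariance matrices. A related transport appears in \cite{Tin}. Proposition \ref{flat} follows the same plan, with two changes. We keep the first order tilt of the density, which produces the drift in $L$. We also compare the empirical measure with the disk against all smooth test functions at once, because we must apply $W$ to functions that oscillate on the scale $r$.

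\textbf{Theory of LLE.} The closest work is that of Wu and Wu \cite{WW}. They express the weights through the local covariance matrix, analyse the role of the regulariser, and prove pointwise convergence when $nr^{d+2}\gg\log n$. The pointwise form of $L$ is essentially contained in that paper and in the drift--diffusion limits of Ting, Huang and Jordan \cite{THJ}. Manifolds with boundary are treated pointwise in \cite{WW2}, and Lyons \cite{Ly} studies the resulting differential operator on an interval and a disk. These works do not prove convergence of the eigenvalues or eigenvectors of the matrices. The mechanisms in Theorem \ref{thmC} have been noticed before. An under-regularised LLE tends to return a linear projection \cite{GR,Lin}, and a Laplacian without boundary conditions annihilates all harmonic functions \cite{DG,TJ}. We give quantitative versions for random samples.

\textbf{Graph Laplacians.} Spectral convergence is well understood for symmetric weights. See \cite{BIK,GGHS,CG}, and \cite{GLV,BP,AA} for recent results on optimal rates, expansions and noise. These results concern operators that are self-adjoint for some inner product. The weights of LLE are not reversible, and the matrix $L_n^\top L_n$ is of fourth order. Maximum principles handle some directed graphs \cite{YCO}, but they do not apply to $L_n^\top L_n$.

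\textbf{Other techniques.} Proposition \ref{reg} is a discrete analogue of the perturbation proof of $H^2$ estimates for equations in non-divergence form \cite[Chapter 9]{GT}. The interpolation in Proposition \ref{poinc} is in the spirit of \cite{BIK}. Comparing resolvents on different Hilbert spaces through a nearly unitary map is the approach of Post \cite{Po}.

\section{Local estimation of smooth averages}\label{sec:conc}

The result of this section is Proposition \ref{conc}. It rests on the following inequality, a consequence of \cite[Theorem 3.4]{Pi}.

\begin{thm}[Bernstein inequality in Hilbert space]\label{bern}
Let $\Xi_1,\dots,\Xi_n$ be i.i.d.\ in a separable Hilbert space, with $\|\Xi_1\|\le K$ and $\EE\|\Xi_1\|^2\le v$. There is an absolute constant $C$ such that, with probability at least $1-\delta'$,
\[\Big\|\frac1n\sum_j\Xi_j-\EE\Xi_1\Big\|\le C\sqrt{\frac{v\log(2/\delta')}n}+\frac{CK\log(2/\delta')}n .\]
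\end{thm}

Let $\mu_n=\frac1n\sum_j\delta_{X_j}$, let $B(x,t)$ denote the open geodesic ball, and let $h_-,h_+$ be the minimum and maximum of $h$. For $x\in M$ and a function $F$ defined near $x$, put
\[e_x(v):=\exp_x(rh(x)v)\quad(v\in T_xM,\ |v|\le2),\qquad [F]_x:=\|F\circ e_x\|_{C^d(\{|v|\le2\})} .\]
Put $\kappa=h_-/10$. Fix a maximal $\kappa r$-separated set $\{p_\alpha\}\subset M$ and partition $M$ into its Voronoi cells $V_\alpha$. Each cell has volume $\asymp r^d$ and lies within distance $\kappa r$ of $p_\alpha$. Finally, write $r_i=rh(X_i)$.

\begin{prop}\label{conc}
If $r+\xi\le c$, then with probability at least $1-\delta$,
\begin{equation}\label{eq:conc}
\Big|\int_VF\,d\mu_n-\int_VF\,d\mu\Big|\le Cr^d\xi\,[F]_x
\end{equation}
simultaneously for all $F$, all pairs $(x,V)=(p_\alpha,V_\alpha)$, and all pairs $(x,V)=(X_i,B(X_i,t))$ with $t\le2r_i$.
\end{prop}
\begin{proof}
First fix a deterministic pair $(x,V)$. By Sobolev embedding, evaluation at a point $v$ is represented in $H^d(\{|v|<2\})$ by an element $K_v$ of norm at most $C$. Put $\Xi_j=K_{e_x^{-1}(X_j)}$ if $X_j\in V$, and $\Xi_j=0$ otherwise. Then $\|\Xi_j\|\le C$ and $\EE\|\Xi_j\|^2\le Cr^d$. The difference in \eqref{eq:conc} is the inner product of $F\circ e_x$ with $\frac1n\sum\Xi_j-\EE\Xi_1$. Theorem \ref{bern}, with $\delta'=\delta/(Cn^2)$, gives \eqref{eq:conc} for all $F$.

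There are at most $Cr^{-d}\le Cn$ cells. For balls, condition on $X_i$ and use the other $n-1$ points. The omitted point contributes $O([F]_x/n)$, and $1/n\le Cr^d\xi$. Take a union bound over the cells, over $i$, and over the radii $t=2r_il/n$ with $0\le l\le n$. The annulus between two consecutive radii has $\mu$-measure at most $Cr^d/n\le Cr^d\xi$. By the case $F=1$, its $\mu_n$-measure is also at most $Cr^d\xi$. This gives all radii.
\end{proof}

\textit{From now on we work on this event, and every argument is deterministic.} Taking $F=1$, and then summing \eqref{eq:conc} over cells with $F=u\psi$, gives the following.

\begin{cor}\label{quad}
Every cell contains $\asymp nr^d$ sample points. For smooth $u,\psi$,
\[|\ip{Ru}{R\psi}_n-\ip u\psi|\le C\xi\sum_\alpha r^d\,[u]_{p_\alpha}[\psi]_{p_\alpha} .\]
\end{cor}

\section{Flattening a neighbourhood on the manifold}\label{sec:flat}

In this section we compare each neighbourhood with the uniform probability measure $\nu$ on the unit disk of the tangent space. Recall that $\int vv^\top d\nu=I/(d+2)$. We use the standard expansions
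\begin{equation}\label{eq:exp}
\exp_xa=x+a+\tfrac12\II_x(a,a)+O(|a|^3),\qquad\operatorname{Jac}\exp_x(a)=1+O(|a|^2),
\end{equation}
where $\II_x$ takes values in the normal space. They imply $0\le d_M(x,y)-\|x-y\|\le C\|x-y\|^3$. Define
\[k_i:=|\Nb_i|,\qquad v_{ij}:=e_{X_i}^{-1}(X_j),\qquad\nu_i:=\frac1{k_i}\sum_{j\in\Nb_i}\delta_{v_{ij}},\qquad\zeta:=r^2+\xi+\frac sr\le\eta_0 .\]

\begin{prop}\label{flat}
If $\eta_0\le c$, the following hold for every $i$.
\begin{enumerate}
\item[(a)] $\Nb_i$ contains every $j\ne i$ with $d_M(X_i,X_j)<(1-C\zeta)r_i$, and no $j$ with $d_M(X_i,X_j)\ge(1+C\zeta)r_i$. Moreover $k_i=n\omega_dr_i^d\varphi(X_i)(1+O(\zeta))$.
\item[(b)] For every $F\in C^d(\{|v|\le2\})$,
\[\Big|\int F\,d\nu_i-\int F(v)\big(1+r_i\ip{\nabla\log\varphi(X_i)}v\big)\,d\nu(v)\Big|\le C\zeta\|F\|_{C^d} .\]
\end{enumerate}
\end{prop}

The supremum of $\int F\,d(\nu_i-\nu)$ over $\|F\|_{C^d}\le1$ is a smooth version of the dual formula for the $1$-Wasserstein distance. Part (b) bounds it by $C\eta_0$.

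\begin{proof}
By \eqref{eq:exp}, the pullback of $\mu$ under $e_{X_i}$ has density
\begin{equation}\label{eq:dens}
r_i^d\varphi(X_i)\big(1+r_i\ip{\nabla\log\varphi(X_i)}v+O(r^2)\big).
\end{equation}
The linear term integrates to zero over a ball. Hence \eqref{eq:conc} gives, for $t\le2r_i$,
\begin{equation}\label{eq:count}
\#\{j\neq i:X_j\in B(X_i,t)\}=n\omega_dt^d\varphi(X_i)+O(nr^d\zeta).
\end{equation}

\textbf{Step 1.} We remove the noise and the curvature. If either of $\|Y_i-Y_j\|$ and $d_M(X_i,X_j)$ is $O(r)$, then they differ by $O(r^3+s)=O(r\zeta)$. This gives the inclusions in (a) for the ball rule. For the nearest neighbour rule, the main term of \eqref{eq:count} equals $k$ at $t=r_i$. So the $k$-th smallest geodesic distance from $X_i$ is $r_i(1+O(\zeta))$. The same is then true of the $k$-th smallest observed distance, and the inclusions follow. The formula for $k_i$ follows from \eqref{eq:count}.

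\textbf{Step 2.} We remove the rim. By (a) and \eqref{eq:count}, the sets $\Nb_i$ and $\{j:X_j\in B(X_i,r_i)\}$ differ in $O(nr^d\zeta)$ elements. Exchanging them changes $\sum_jF(v_{ij})$ by $O(nr^d\zeta\|F\|_\infty)$.

\textbf{Step 3.} We pass from the sample to the density. By \eqref{eq:conc} and \eqref{eq:dens}, the sum of $F(v_{ij})$ over $X_j\in B(X_i,r_i)$ equals
\[n\omega_dr_i^d\varphi(X_i)\int F(v)\big(1+r_i\ip{\nabla\log\varphi(X_i)}v\big)\,d\nu(v)+O(nr^d\zeta\|F\|_{C^d}).\]
Dividing by $k_i$ proves (b).
\end{proof}

\section{LLE weights from the local covariance matrix}\label{sec:weights}

The goal of this section is Proposition \ref{weights}. Fix $i$ and put $Z_j=Y_j-Y_i$. Let $\bar Z$ and $\Sigma$ be the mean and the covariance matrix of $(Z_j)_{j\in\Nb_i}$, both normalised by $k_i$. Put
\[t:=c_i/k_i,\qquad \mathbf e:=\sum_jw_{ij}Z_j .\]
The subscripts $\parallel$ and $\perp$ denote components in $T_{X_i}M$ and in its orthogonal complement. The formula \eqref{eq:ridge} below is equivalent to the one in \cite{WW}.

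\begin{lem}\label{ridge}
Suppose that $|Z_{j\parallel}|\le Cr$ and $|Z_{j\perp}|\le Cr^2$ for $j\in\Nb_i$, that $\Sigma_{\parallel\parallel}\succeq cr^2I$, and that $t\asymp\gamma r^2$. If $r^2/\gamma$ is sufficiently small, then for $j\in\Nb_i$,
\[|k_iw_{ij}-1|\le C\Big(\frac{|\bar Z_\parallel|}r+\frac{r^2}\gamma\Big),\qquad
\mathbf e_\parallel=t(\Sigma_{\parallel\parallel}+t)^{-1}\bar Z_\parallel+O(r^3).\]
\end{lem}
\begin{proof}
Let $y=(\Sigma+t)^{-1}\bar Z$. We claim that
\begin{equation}\label{eq:ridge}
w_{ij}=\frac{1-\ip y{Z_j-\bar Z}}{k_i},\qquad\mathbf e=ty .
\end{equation}
These weights sum to one and give $\mathbf e=\bar Z-\Sigma y=ty$. Half the derivative of \eqref{eq:lle} in $w_{ij}$, written in terms of the $Z_j$, is $\ip{\mathbf e}{Z_j}+c_iw_{ij}=t(1+\ip y{\bar Z})$. This does not depend on $j$, so the claim follows from strict convexity.

The two blocks of $(\Sigma+t)y=\bar Z$ read
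\[(\Sigma_{\perp\perp}+t)y_\perp=\bar Z_\perp-\Sigma_{\perp\parallel}y_\parallel,\qquad
(\Sigma_{\parallel\parallel}+t)y_\parallel=\bar Z_\parallel-\Sigma_{\parallel\perp}y_\perp .\]
Since $\|\Sigma_{\parallel\perp}\|\le Cr^3$ and $\Sigma_{\perp\perp}\succeq0$, they give
\[|y_\perp|\le C(1+r|y_\parallel|)/\gamma,\qquad r|y_\parallel|\le C|\bar Z_\parallel|/r+Cr^2|y_\perp| .\]
Substitute the first bound in the second and use that $r^2/\gamma$ is small. We get $r|y_\parallel|\le C(|\bar Z_\parallel|/r+r^2/\gamma)\le C$, and then $|y_\perp|\le C/\gamma$. The bound on the weights now follows from \eqref{eq:ridge}. Finally,
\[\mathbf e_\parallel=t(\Sigma_{\parallel\parallel}+t)^{-1}(\bar Z_\parallel-\Sigma_{\parallel\perp}y_\perp).\]
The matrix $t(\Sigma_{\parallel\parallel}+t)^{-1}$ has norm $O(\gamma)$, and $|\Sigma_{\parallel\perp}y_\perp|\le Cr^3/\gamma$.
\end{proof}

\begin{prop}\label{weights}
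If $\eta\le c$, then:
\begin{enumerate}
\item[(a)] $w_{ij}=(1+O(\eta))/k_i$ for all $i$ and $j\in\Nb_i$. In particular these weights are positive.
\item[(b)] $\displaystyle\sum_jw_{ij}\,r_iv_{ij}=\frac{\theta r_i^2}{d+2}\nabla\log\varphi(X_i)+O(r^2\eta)$ for all $i$.
\item[(c)] $\sum_iw_{ij}=1+O(\eta)$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:exp} and $s\le r^2$, we have $Z_{j\parallel}=r_iv_{ij}+O(r^3+s)$ and $Z_{j\perp}=O(r^2)$. Proposition \ref{flat}(b), applied to linear and quadratic $F$, gives
\[\bar Z_\parallel=\frac{r_i^2}{d+2}\nabla\log\varphi(X_i)+O(r\zeta),\qquad
\Sigma_{\parallel\parallel}=\frac{r_i^2}{d+2}\big(I+O(\eta_0)\big),\]
and $k_i^{-1}\sum_j|Z_j|^2=\frac{dr_i^2}{d+2}(1+O(\eta_0))$. In particular $|\bar Z_\parallel|\le Cr\eta_0$, and $t\asymp\gamma r^2$ for both regularisers. Lemma \ref{ridge} now gives (a).

For (b), the left side equals $\mathbf e_\parallel+O(r^3+s)$. Under the trace rule,
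\[t(\Sigma_{\parallel\parallel}+t)^{-1}=\frac{d\gamma}{1+d\gamma}I+O(\gamma\eta_0).\]
Hence
\[\mathbf e_\parallel=\frac{d\gamma}{1+d\gamma}\cdot\frac{r_i^2}{d+2}\nabla\log\varphi(X_i)+O(\gamma\eta_0r^2+\gamma r\zeta+r^3).\]
Since $\gamma r\zeta\le r^2\eta$, this proves (b). If instead $c_i=nr^{d+3}$, then $\gamma=r$ and $\mathbf e_\parallel=O(r|\bar Z_\parallel|+r^3)=O(r^2\eta_0)$, which is (b) with $\theta=0$.

For (c), note that $r_i=r_j(1+O(r))$ and $k_i=k_j(1+O(\eta_0))$ whenever $d_M(X_i,X_j)=O(r)$. By Proposition \ref{flat}(a), the set $\{i:j\in\Nb_i\}$ is determined by the condition $X_i\in B(X_j,r_j)$, up to a change of radius by a factor $1\pm C\eta_0$. By \eqref{eq:count} it has $k_j(1+O(\eta_0))$ elements. Now use (a).
\end{proof}

\section{A discrete \texorpdfstring{$H^2$}{H2} estimate}\label{sec:stab}

The main result of this section is Proposition \ref{reg}. We split $\RR^n$ into the samples of functions of low frequency and the orthogonal complement. On the first part $L_n$ is close to $L$. On the second part it is large.

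The operator $L=-h^2\varphi^{-2\theta}\operatorname{div}(\varphi^{2\theta}\nabla\,\cdot\,)$ is self-adjoint for the measure $h^{-2}\varphi^{2\theta}\vol$. For $A\ge1$ with $Ar\le1$, let $E$ be the span of its eigenfunctions with eigenvalue at most $(Ar)^{-2}$, and let $\Pi$ be the spectral projection onto $E$. \textit{Until $A$ is fixed in Proposition \ref{reg}, constants do not depend on $A$.}

To control local suprema, define
\[u^\sharp_q(x):=\sum_{m=0}^{q+d}r^{(m-q)_+}\sup_{B(x,4h_+r)}|\nabla^mu|,\qquad
\tn uq:=\sum_{m=0}^{q+2d}r^{(m-q)_+}\|u\|_{H^m} .\]
The chain rule gives $[u]_x\le Cu_0^\sharp(x)$. By Lemma \ref{sob} and Corollary \ref{quad},
\begin{equation}\label{eq:sharp}
\|u_q^\sharp\|+\|Ru_q^\sharp\|_n+\Big(\sum_\alpha r^du_q^\sharp(p_\alpha)^2\Big)^{1/2}\le C\tn uq .
\end{equation}
By Lemma \ref{band}, for $u\in E$ and $l\ge0$,
\begin{equation}\label{eq:band}
r^l\tn u{q+l}\le CA^{-l}\|u\|_{H^q} .
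\end{equation}
We also use an intermediate operator, which averages over disks:
\[\tilde Lu(x):=\frac{2(d+2)}{r^2}\Big(u(x)-\int u(e_x(v))\,d\nu(v)\Big)-2\theta h(x)^2\ip{\nabla\log\varphi(x)}{\nabla u(x)} .\]

\begin{lem}\label{point}
If $\eta\le c$, then $|(L_nRu)_i-\tilde Lu(X_i)|\le C\eta\,u_2^\sharp(X_i)$ for all smooth $u$ and all $i$.
\end{lem}
\begin{proof}
Write $u(e_{X_i}(v))=u(X_i)+r_i\ip{\nabla u(X_i)}v+F(v)$. Since $F$ vanishes to second order at $0$, the chain rule and Taylor's theorem give $\|F\|_{C^d}\le Cr^2u_2^\sharp(X_i)$. By Propositions \ref{weights}(a) and \ref{flat}(b),
\[\sum_jw_{ij}F(v_{ij})=\int F\,d\nu+O(\eta\|F\|_{C^d}).\]
The linear term integrates to zero against $\nu$, and its weighted sum is given by Proposition \ref{weights}(b). Multiply by $-2(d+2)/r^2$.
\end{proof}

\begin{prop}\label{cons}
If $\eta\le c$, then for all $u,\psi\in E$:
\begin{align}
|\ip{Ru}{R\psi}_n-\ip u\psi|&\le C\xi\|u\|\|\psi\|,\label{E1}\\
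\|L_nRu-RLu\|_n&\le C(\eta+A^{-2})\|u\|_{H^2},\label{E2}\\
|\ip{L_nRu}{R\psi}_n-\ip{Lu}\psi|&\le C\eta\|u\|_{H^2}\|\psi\|_{H^1},\label{E3}\\
r^2\|L_n^\top R\psi\|_n&\le C\eta\|\psi\|+Cr\|\psi\|_{H^1} .\label{E4}
\end{align}
\end{prop}
\begin{proof}
We use \eqref{eq:sharp} and \eqref{eq:band} throughout. Corollary \ref{quad} gives \eqref{E1}. Lemmas \ref{point} and \ref{avg}(a) bound the left side of \eqref{E2} by $C\eta\tn u2+Cr^2\tn u4$, which gives \eqref{E2}.

For \eqref{E3} we pass through three steps:
\[\ip{L_nRu}{R\psi}_n\ \longrightarrow\ \ip{R\tilde Lu}{R\psi}_n\ \longrightarrow\ \ip{\tilde Lu}\psi\ \longrightarrow\ \ip{Lu}\psi .\]
The first costs $C\eta\tn u2\tn\psi0$, by Lemma \ref{point}. The second costs $C\xi\tn u2\tn\psi0$, by Corollary \ref{quad} and Lemma \ref{avg}(b). The third costs $Cr\|u\|_{H^2}\tn\psi1$, by Lemma \ref{avg}(c).

For \eqref{E4}, write
\[(W^\top R\psi-R\psi)_j=\sum_iw_{ij}\big(\psi(X_i)-\psi(X_j)\big)+\Big(\sum_iw_{ij}-1\Big)\psi(X_j).\]
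By Proposition \ref{weights}(a) and (c), this is at most $Cr\psi_1^\sharp(X_j)+C\eta|\psi(X_j)|$ in absolute value.
\end{proof}

\begin{prop}\label{poinc}
If $\eta\le cA^{-2}$ and $z\in\RR^n$ is orthogonal to $RE$, then $\ip{L_nz}z_n\ge c(Ar)^{-2}\|z\|_n^2$.
\end{prop}
\begin{proof}
Let $\cE=\frac1{2n}\sum_{i,j}w_{ij}(z_i-z_j)^2$. Expanding the square and using Proposition \ref{weights}(c),
\[\ip{(I-W)z}z_n=\cE+\frac1{2n}\sum_j\Big(1-\sum_iw_{ij}\Big)z_j^2\ge\cE-C\eta\|z\|_n^2 .\]
It therefore suffices to show that $\dist(z,RE)\le CA\cE^{1/2}$.

Let $\bar z_\alpha$ be the mean of $z$ over the sample points in $V_\alpha$. Write $\alpha\sim\beta$ if $d_M(p_\alpha,p_\beta)\le3\kappa r$; this includes $\alpha=\beta$. Suppose $\alpha\sim\beta$, $X_i\in V_\alpha$, $X_j\in V_\beta$ and $i\ne j$. Then $d_M(X_i,X_j)\le h_-r/2$, so $w_{ij}\ge c/(nr^d)$. Every cell contains $\asymp nr^d$ points, so Jensen's inequality gives
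\begin{equation}\label{eq:jensen}
\frac1n\sum_\alpha\sum_{X_i\in V_\alpha}(z_i-\bar z_\alpha)^2+\sum_{\alpha\sim\beta}r^d(\bar z_\alpha-\bar z_\beta)^2\le C\cE .
\end{equation}
Take a smooth partition of unity $\chi_\alpha$ with $\chi_\alpha$ supported in $B(p_\alpha,2\kappa r)$ and $|\nabla^m\chi_\alpha|\le C_mr^{-m}$. Put $u=\sum_\alpha\bar z_\alpha\chi_\alpha$. On $V_\alpha$ we have $u-\bar z_\alpha=\sum_{\beta\sim\alpha}(\bar z_\beta-\bar z_\alpha)\chi_\beta$, a sum with boundedly many terms, and the same identity holds for derivatives. Let $\bar u$ be the mean of $u$. By \eqref{eq:jensen} and the Poincar\'e inequality on $M$,
\[\|z-Ru\|_n\le C\cE^{1/2},\qquad r^m\|u-\bar u\|_{H^m}\le C\cE^{1/2}\quad(1\le m\le2d).\]
Constants belong to $E$, so $u-\Pi u=(1-\Pi)(u-\bar u)$. By \eqref{eq:sharp} and Lemma \ref{band},
\[\|R(u-\Pi u)\|_n\le C\tn{u-\Pi u}0\le CAr\|u-\bar u\|_{H^1}+C\sum_{m=1}^{2d}r^m\|u-\bar u\|_{H^m}\le CA\cE^{1/2} .\]
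Hence $\|z-R\Pi u\|_n\le CA\cE^{1/2}$.
\end{proof}

\begin{prop}\label{reg}
There is a constant $A$ for which the following holds when $\eta\le c$. Decompose $f\in\RR^n$ as $f=Ru+z$, with $u\in E$ and $z\perp RE$. Then
\[\|u\|_{H^2}+r^{-2}\|z\|_n\le C\|(1+L_n)f\|_n .\]
\end{prop}
\begin{proof}
Assume $\eta\le cA^{-2}$. Put $g=(1+L_n)f$ and $\psi=(1+L)u$. Then $\psi\in E$ and $\|\psi\|\asymp\|u\|_{H^2}$. By \eqref{E2},
\begin{equation}\label{eq:split}
g=R\psi+(1+L_n)z+g',\qquad\|g'\|_n\le CA^{-2}\|\psi\| .
\end{equation}
Pair \eqref{eq:split} with $z$. The term $R\psi$ drops out, and Proposition \ref{poinc} gives $c(Ar)^{-2}\|z\|_n\le\|g\|_n+CA^{-2}\|\psi\|$. Thus
\begin{equation}\label{eq:high}
r^{-2}\|z\|_n\le CA^2\|g\|_n+C\|\psi\| .
\end{equation}
Next pair \eqref{eq:split} with $R\psi$. By \eqref{E1} we have $\|R\psi\|_n\asymp\|\psi\|$. By \eqref{E4} and \eqref{eq:band},
\[|\ip{(1+L_n)z}{R\psi}_n|=|\ip z{L_n^\top R\psi}_n|\le CA^{-1}r^{-2}\|z\|_n\|\psi\| .\]
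Therefore, using \eqref{eq:high},
\[\|\psi\|\le C\|g\|_n+CA^{-2}\|\psi\|+CA^{-1}r^{-2}\|z\|_n\le CA\|g\|_n+CA^{-1}\|\psi\| .\]
Fix $A$ so large that the last term is at most $\|\psi\|/2$. This bounds $\|\psi\|$, and \eqref{eq:high} then bounds $z$.
\end{proof}

\section{Spectral convergence}\label{sec:main}

We now combine Propositions \ref{cons} and \ref{reg}. From here on $A$ is fixed and is absorbed into the constants. Proposition \ref{reg} shows that $1+L_n$ is invertible. Put
\[T_n:=(1+L_n)^{-1},\qquad T:=(1+L)^{-1}.\]
Both $T$ and its adjoint $T^*$ in $L^2(\mu)$ are bounded from $L^2$ to $H^2$, and $T$ preserves $E$.

\begin{thm}\label{main}
If $\eta\le c$, there is a map $U:L^2(\mu)\to(\RR^n,\ip\cdot\cdot_n)$, isometric on $E$ and zero on $E^\perp$, such that
\[\|T_n-UTU^*\|\le C\eta,\qquad\|U\psi-R\psi\|_n\le C\eta\|\psi\|_{H^{2d+1}}\quad\text{for all smooth }\psi .\]
\end{thm}
\begin{proof}
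\textbf{Construction.} Let $R_E$ be the restriction of $R$ to $E$. By \eqref{E1}, $R_E^*R_E=1+O(\xi)$. So $U:=R_E(R_E^*R_E)^{-1/2}$ is an isometry on $E$ with $\|U-R_E\|\le C\xi$. Extend it by zero. For smooth $\psi$, \eqref{eq:sharp} and Lemma \ref{band} give
\[\|U(\psi-\Pi\psi)\|_n+\|R(\psi-\Pi\psi)\|_n\le C\tn{\psi-\Pi\psi}0\le Cr\|\psi\|_{H^{2d+1}} .\]
This proves the second estimate.

\textbf{Duality.} Let $\|g\|_n=1$ and write $T_ng=Ru+z$ as in Proposition \ref{reg}, so that $\|u\|_{H^2}\le C$ and $\|z\|_n\le Cr^2$. Let $\chi\in L^2(\mu)$ have norm one, and put $\psi=\Pi T^*\chi\in E$. By Lemma \ref{band}, $\|\psi\|_{H^2}\le C$ and $\|T^*\chi-\psi\|\le Cr^2$. Hence
\[\ip{u-TU^*g}\chi=\ip{(1+L)u-U^*g}{T^*\chi}=\ip{(1+L)u}\psi-\ip g{R\psi}_n+O(\eta).\]
Now substitute $g=(1+L_n)(Ru+z)$ and use $z\perp R\psi$:
\[\ip g{R\psi}_n=\ip{(1+L_n)Ru}{R\psi}_n+\ip z{L_n^\top R\psi}_n .\]
The first term is $\ip{(1+L)u}\psi+O(\eta)$, by \eqref{E1} and \eqref{E3}. The second is $O(\eta)$, by \eqref{E4}. As $\chi$ was arbitrary, $\|u-TU^*g\|\le C\eta$. Therefore
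\[T_ng=Ru+z=Uu+O(\eta)=UTU^*g+O(\eta).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

For a bounded operator $S$ on a Hilbert space, define
\[\Psi(S):=S\big(S^*S+(1-S)^*(1-S)\big)^{-1}S^* .\]
Since $\|Sx\|^2+\|x-Sx\|^2\ge\|x\|^2/2$, the inverse has norm at most $2$. So $\Psi$ is Lipschitz on bounded sets, with a constant that does not depend on the space.

The equation $u=\Psi(T)\chi$ says that $u=Ty$, where
\[\ip{Ty}{Ty'}+\ip{(1-T)y}{(1-T)y'}=\ip\chi{Ty'}\qquad\text{for all }y'.\]
As $1-T=LT$ and $T$ maps onto $H^2$, this is the weak form of $(1+L^*L)u=\chi$. The same argument applies to $T_n$. Thus
\[G:=(1+L^*L)^{-1}=\Psi(T),\qquad G_n:=(1+L_n^\top L_n)^{-1}=\Psi(T_n).\]

Let $P=U^*U$ be the orthogonal projection of $L^2(\mu)$ onto $E$. It gives the best approximation from $E$, so
\[\|T-TP\|=\|(1-P)T^*\|\le\|(1-\Pi)T^*\|\le Cr^2 .\]
The operator $TP$ preserves $E$ and vanishes on $E^\perp$. The same is then true of $G':=\Psi(TP)$, and $\Psi(UTU^*)=UG'U^*$. Theorem \ref{main} gives
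\begin{equation}\label{eq:G}
\|G_n-UG'U^*\|\le C\eta,\qquad\|G'-G\|\le Cr^2 .
\end{equation}
The non-negative operators $G'$ and $UG'U^*$ have the same nonzero eigenvalues. Weyl's inequality, applied twice, proves the first assertion. It implies $|\hat\sigma_j-\sigma_j|\le C_b\eta$ for $2\le j\le b$, while $\hat\sigma_1=\sigma_1=0$.

Let $\psi$ be a unit eigenfunction of $L^*L$ with eigenvalue $\sigma_a^2$. It is smooth, so by \eqref{eq:G} and Theorem \ref{main},
\[\|G_nR\psi-(1+\sigma_a^2)^{-1}R\psi\|_n\le C_b\eta .\]
For $j\notin[a,b]$, the $j$-th eigenvalue of $G_n$ is at distance at least $c_b$ from $(1+\sigma_a^2)^{-1}$. Expanding $R\psi$ in the basis $(\hat f_j)$ shows that it is within $C_b\eta$ of $\operatorname{span}(\hat f_a,\dots,\hat f_b)$. By Corollary \ref{quad}, $R$ preserves inner products on the eigenspace up to $C_b\eta$. So $R$ followed by projection onto this span is within $C_b\eta$ of an isometry between two spaces of equal dimension. Let $\psi_j$ be the preimage of $\hat f_j$ under that isometry.\qed

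\subsection{Proof of Theorem \ref{thmB}}

We complexify all spaces. The operator $S=UTU^*$ is unitarily equivalent to $T|_E\oplus0$. The operator $T|_E$ is self-adjoint for the measure $h^{-2}\varphi^{2\theta}\vol$, whose norm is equivalent to that of $L^2(\mu)$ with constants independent of $r$. Hence
\[\|(\omega-S)^{-1}\|\le C/\dist(\omega,\operatorname{spec}S)\qquad\text{for }\omega\notin\operatorname{spec}S .\]
The nonzero eigenvalues of $S$ are the numbers $(1+\lambda_j)^{-1}$ with $\lambda_j\le(Ar)^{-2}$. By Theorem \ref{main} and a Neumann series, the spectrum of $S+\tau(T_n-S)$ stays within $C\eta$ of $\operatorname{spec}S$ for all $\tau\in[0,1]$.

If $\eta\le c_b$, the discs of radius $C\eta$ about the distinct values among $(1+\lambda_1)^{-1},\dots,(1+\lambda_b)^{-1}$ are disjoint from each other and from all remaining discs. By continuity in $\tau$, each of them contains as many eigenvalues of $T_n$ as of $S$. Every other eigenvalue of $T_n$ has modulus at most $(1+\lambda_{b+1})^{-1}+C\eta$, so it comes from an eigenvalue of $L_n$ of modulus at least $\lambda_{b+1}-C_b\eta$. This proves $|\hat\lambda_j-\lambda_j|\le C_b\eta$.

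Integrate the resolvents of $T_n$ and $S$ over a fixed small circle about $(1+\lambda_a)^{-1}$. The two Riesz projections differ by at most $C_b\eta$. The range of the second is $U\ker(L-\lambda_a)$. Thus a unit vector in the range of the first is within $C_b\eta$ of $U\psi$, where $L\psi=\lambda_a\psi$ and $\|\psi\|\le C$. By Theorem \ref{main} we may replace $U\psi$ by $R\psi$.\qed

\subsection{Proof of Theorem \ref{thmC}}

In both parts we exhibit a subspace on which $L_n$ is small, and apply the min--max principle.

\textbf{Part (i).} Let $\mathbf m(v)$ be the vector of monomials of degree at most two in orthonormal coordinates on $T_{X_i}M$. By Proposition \ref{flat}(b), the matrix $\Gamma=\int\mathbf m\mathbf m^\top d\nu_i$ has a bounded inverse. The weights
\[w'_j=k_i^{-1}\ip{\Gamma^{-1}\mathbf m(0)}{\mathbf m(v_{ij})},\qquad j\in\Nb_i,\]
satisfy $|w'_j|\le C/k_i$ and $\sum_jw'_j\mathbf m(v_{ij})=\mathbf m(0)$. In particular they sum to one, and \eqref{eq:exp} gives $|\sum_jw'_jZ_j|\le C(r^3+s)$. We have $c_i\le C\gamma k_ir^2$. Using $w'$ as a competitor in \eqref{eq:lle},
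\[\Big\|Y_i-\sum_jw_{ij}Y_j\Big\|^2\le C(r^3+s)^2+C\gamma r^2 .\]
So for an affine function $\ell$, the vector $\ell(Y)=(\ell(Y_i))_i$ satisfies
\[\|L_n\ell(Y)\|_n\le C|\nabla\ell|\,(r+s/r^2+\sqrt\gamma/r).\]
A closed $d$-manifold lies in no affine subspace of dimension $d$. Hence there is a $(d+2)$-dimensional space of affine functions on which $\ell\mapsto\ell|_M$ is injective. On this space $\|\ell(Y)\|_n\ge c\|\ell\|\ge c|\nabla\ell|$, by Corollary \ref{quad} and the smallness of $s$.

\textbf{Part (ii).} Constants may depend on $j$ and $\Omega$. The proof of Proposition \ref{conc} uses only an upper bound on the density. So \eqref{eq:conc} and the inequality in Corollary \ref{quad} hold for the new measure, and each cell contains at most $Cnr^d$ points.

Since $d\ge2$, smooth functions on $\partial\Omega$ form an infinite-dimensional space. Solving the Dirichlet problem gives a $j$-dimensional space of smooth functions on $\bar\Omega$ with $Lu=0$ in $\Omega$. Extend them linearly to smooth functions on $M$. Let $u$ be such a function, with norm one in $L^2(\Omega,\varphi\,\vol)$. Then $\|Ru\|_n\ge1/2$.

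Suppose $X_i$ is at distance at least $4h_+r$ from $\partial\Omega$. The proofs of Proposition \ref{flat}, Proposition \ref{weights}(a),(b) and Lemma \ref{point} involve only a ball about $X_i$ that lies in $\Omega$. With Lemma \ref{avg}(a) they give $|(L_nRu)_i|\le C\eta$.

The remaining points lie in $O(r^{1-d})$ cells, so there are $O(nr)$ of them. Fix one such point $X_i$. For $r_i/2\le t\le2r_i$, the set $B(X_i,t)\cap\Omega$ has volume between $(\frac12-Cr)\omega_dt^d$ and $(1+Cr)\omega_dt^d$. Since $\frac12(3/2)^d>1$, Step 1 of Proposition \ref{flat} shows that $\Nb_i$ contains all other sample points in $B(X_i,r_i/2)$ and none outside $B(X_i,2r_i)$. In particular $k_i\asymp nr^d$.

The set $e_{X_i}^{-1}(B(X_i,r_i/2)\cap\Omega)$ has volume at least $c$ and lies in the unit ball, so it cannot be concentrated in a thin slab. The integral of $(\ip av-b)^2$ over it is therefore at least $c$ for all $|a|=1$ and $|b|\le2$. Applying \eqref{eq:conc} to these polynomials gives $\Sigma_{\parallel\parallel}\succeq cr^2I$, and then $c_i/k_i\asymp\gamma r^2$. Lemma \ref{ridge}, with $|\bar Z_\parallel|\le Cr$, yields
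\[\sum_l|w_{il}|\le C,\qquad|\mathbf e_\parallel|\le C(\gamma r+r^3).\]
A first order Taylor expansion of $u$ now gives $|(L_nRu)_i|\le C(1+\gamma/r)$. Summing over both kinds of points,
\[\|L_nRu\|_n\le C\eta+C\sqrt r\,(1+\gamma/r).\]
This completes the proof.\qed

\section{Appendix}
\subsection{Notations and conventions}

For functions on $M$, the symbols $\|u\|$ and $\ip u\psi$ refer to $L^2(\mu)$, and $H^m$ is the Sobolev space of order $m$. For operators, $\|\cdot\|$ is the operator norm. The geodesic distance is $d_M$, and $a\asymp b$ means $cb\le a\le Cb$. We always take $r$ smaller than a constant depending on $M$ and $\varphi$.

\begin{center}
\begin{tabular}{|c||l|}
\hline
\textbf{Notation}&\textbf{Meaning}\\\hline
$X_i$, $Y_i$, $s$&Clean points, observed points, noise bound\\
$r$, $r_i=rh(X_i)$&Global and local neighbourhood radius\\
$\gamma$, $\theta$&Size of the regulariser, drift coefficient\\
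$\xi$, $\zeta$, $\eta_0$, $\eta$&Error terms, with $\xi\le\zeta\le\eta_0\le\eta$\\
$\nu_i$, $\nu$&Rescaled neighbourhood, uniform measure on the unit disk\\
$L_n$, $\tilde L$, $L$&LLE operator, disk averaging operator, limit operator\\
$R$&Evaluation at the clean points\\
$E$, $\Pi$&Space of low frequencies, spectral projection onto it\\\hline
\end{tabular}
\end{center}

\subsection{Technical lemmas}

\begin{lem}\label{sob}
Let $\pi$ be a measure on $M$ with $\pi(B(x,r))\le Cr^d$ for all $x$. Then $\|u_q^\sharp\|_{L^2(\pi)}\le C\tn uq$.
\end{lem}
\begin{proof}
The Sobolev inequality, rescaled to a ball of radius $\asymp r$, gives
\[\sup_{B(x,4h_+r)}|\nabla^mu|^2\le Cr^{-d}\sum_{l=0}^dr^{2l}\int_{B(x,8h_+r)}|\nabla^{m+l}u|^2\,d\vol .\]
Integrate against $\pi$ and apply Fubini's theorem, using $\pi(B(y,8h_+r))\le Cr^d$. Then use $(m-q)_++l\ge(m+l-q)_+$.
\end{proof}

\begin{lem}\label{band}
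Let $A\ge1$ and $Ar\le1$, and let $q,l\ge0$ be integers. With constants independent of $A$ and $r$,
\[\|\Pi u\|_{H^q}\le C\|u\|_{H^q},\qquad\|u-\Pi u\|_{H^q}\le C(Ar)^l\|u\|_{H^{q+l}} .\]
For $u\in E$ we also have $r^l\tn u{q+l}\le CA^{-l}\|u\|_{H^q}$.
\end{lem}
\begin{proof}
By elliptic regularity \cite[Chapter 5]{Ta}, $\|u\|_{H^m}\asymp\|(1+L)^{m/2}u\|$ for each $m\ge0$. Expanding in eigenfunctions of $L$ gives the first two bounds. It also gives $\|u\|_{H^m}\le C(Ar)^{q-m}\|u\|_{H^q}$ for $u\in E$ and $m\ge q$. In $r^l\tn u{q+l}$, the terms with $m\le q+l$ are at most $Cr^l\|u\|_{H^{q+l}}\le CA^{-l}\|u\|_{H^q}$. The terms with $m>q+l$ are at most $CA^{q-m}\|u\|_{H^q}$.
\end{proof}

\begin{lem}\label{avg}
For smooth $u,\psi$ and $x\in M$:
\begin{enumerate}
\item[(a)] $|\tilde Lu(x)-Lu(x)|\le Cr^2u_4^\sharp(x)$.
\item[(b)] $[\tilde Lu]_x\le Cu_2^\sharp(x)$.
\item[(c)] $|\ip{\tilde Lu-Lu}\psi|\le Cr\|u\|_{H^2}\tn\psi1$.
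\end{enumerate}
\end{lem}
\begin{proof}
(a) Expand $u\circ e_x$ to third order, with a fourth order remainder. The odd terms integrate to zero against $\nu$. The quadratic term integrates to $r^2h(x)^2\Delta u(x)/(2(d+2))$.

(b) Let $\Phi_t$ be the geodesic flow on $TM$, and put $Q(x,a)=\nabla^2u_x(a,a)$. Taylor's formula along geodesics gives
\begin{equation}\label{eq:taylor}
\begin{split}
\tilde Lu(x)={}&-2(d+2)h(x)^2\int_0^1(1-t)\int Q\big(\Phi_{trh(x)}(x,v)\big)\,d\nu(v)\,dt\\
&-2\theta h(x)^2\ip{\nabla\log\varphi(x)}{\nabla u(x)} .
\end{split}
\end{equation}
Express $v$ in a smooth local orthonormal frame. The map $x\mapsto\Phi_{trh(x)}(x,v)$ then has derivatives of each order bounded uniformly in $t,v,r$. Hence
\[|\nabla^m\tilde Lu(y)|\le C\sum_{l\le m+2}\sup_{B(y,h_+r)}|\nabla^lu| .\]
Multiply by $r^m$, for $m\le d$, and take the supremum over $d_M(x,y)\le2h_+r$.

(c) Define a function on $TM$ by
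\[K(x,a)=\psi(x)\varphi(x)\,\frac{\mathbf 1\{|a|\le rh(x)\}}{\omega_dr^dh(x)^d} .\]
Replacing $\Phi_{trh(x)}$ by the identity in \eqref{eq:taylor} gives $Lu(x)$. After substituting $a=rh(x)v$, we get
\[\ip{\tilde Lu-Lu}\psi=-\frac{2(d+2)}{r^2}\int_0^1(1-t)\int_{TM}K\,(Q\circ\Phi_t-Q)\,dt .\]
The geodesic flow preserves the Liouville measure $da\,d\vol(x)$. So the inner integral equals $\int_{TM}(K\circ\Phi_{-t}-K)\,Q$. The flow also preserves $|a|$, and on the support of the integrand it moves the base point by at most $h_+r$. Such a move changes $\psi\varphi h^{-d}$ by $O(r\psi_1^\sharp(x))$. It changes the indicator only on a shell of volume $O(r^{d+1})$. Thus
\[\int_{T_xM}|K\circ\Phi_{-t}-K|\,da\le Cr\,\psi_1^\sharp(x).\]
On the same support, $|Q(x,a)|\le Cr^2|\nabla^2u(x)|$. The Cauchy--Schwarz inequality and Lemma \ref{sob} complete the proof.
\end{proof}

\end{document}
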